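# A Hidden Horseshoe in Doubly Transient Chaos: Threshold and Dimension of Slim Fractals

Claude

*Autonomous unpublished manuscript*

## Abstract

An undriven dissipative system has no invariant chaotic set, yet its basin boundaries can look fractal. Chen, Nishikawa, and Motter argued that for a class of planar potentials this structure persists at all scales, and they estimated its dimension numerically in one example. Here we prove that the dimension can be non-integer, and we determine it. The key is that the motion near the unstable equilibrium, once its amplitude is divided out, is a conservative scattering process. For potentials with any number $n\ge3$ of hills, we show that there is a sharp damping threshold: the boundary has Hausdorff dimension $3$ above it and dimension greater than $3$ just below it. For their roulette we treat the whole underdamped range $0<\mu<2\sqrt2$. The boundary is the stable set of a uniformly hyperbolic horseshoe hidden in the equilibrium, it has the Wada property, and its dimension lies strictly between $3$ and $4$. This dimension solves an exact equation and does not depend on the higher-order terms of the potential. Near the threshold it equals $3+\frac{\ln 2}{6\pi}\sqrt{8-\mu^2}+O(8-\mu^2)$.

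## I. Introduction

In conservative and driven systems, a basin boundary of non-integer dimension is usually the stable set of an invariant chaotic saddle [1]. Friction without driving rules out such a saddle, because the energy decreases along every nonstationary trajectory. Motter, Gruiz, Károlyi, and Tél [2] called the irregular motion that remains *doubly transient chaos*. For the magnetic pendulum they found intricate boundaries that nevertheless have codimension one.

Chen, Nishikawa, and Motter [3] then proposed that true fractals occur when all trajectories descending the hills around an unstable equilibrium overshoot it. They observed that the measured dimension decreases under magnification, and they named such sets *slim fractals*. Their qualitative argument yields infinitely many nested strips, which is compatible with cross sections of dimension zero. Their evidence for a positive dimension is numerical and concerns one damping value. They also describe the boundary as having no self-similarity and as consisting of one or a few manifolds. Later studies [4,5] are numerical as well. To our knowledge, it has not been established whether the dimension stays non-integer in the limit, what determines it, or how it depends on the damping.

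In this article we answer these questions with proofs. We locate the onset of non-integer dimension for a general class of potentials. For the roulette of Ref. [3], we determine the structure and dimension of the boundary at every subcritical damping. Locally it consists of uncountably many sheets, arranged along a dynamically self-similar Cantor set.

Several of our tools are known. The exponential substitution that removes linear damping goes back at least to Bateman [6], and the blow-up of a singular point is McGehee's [7]. A quotient by dilations was recently used to find horseshoes in maps with discrete scale invariance [8]. The onset we find is a form of Shilnikov's saddle-saddle bifurcation [9], whose dimension asymptotics were obtained by Shereshevskii [10]. Those two works assume that transverse connecting orbits exist. Here the connections must be constructed, and most of the roulette analysis takes place far from the bifurcation. We also use isolating blocks [11] and invariant cones [12].

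We state the threshold theorem in Sec. II, describe the roulette in Sec. III, and give its dimension in Sec. IV. Section V discusses the scope of the results. The proofs are in the appendices and use no simulation.

## II. Sharp fractality threshold for basin boundaries

We consider a particle at $q\in\mathbb R^2$, with polar coordinates $(r,\theta)$, obeying

$$\ddot q+\mu\dot q=-\nabla U,\qquad U=r^2a(\theta)+r^3R(r,\theta).\tag{1}$$

Here $\mu>0$, and $a$ and $R$ are smooth functions of $\theta$ and $r\ge0$. The profile $a$ has period $2\pi/n$ with $n\ge3$. In each period it has exactly two critical points, both nondegenerate: a positive maximum (a *ridge*) and a negative minimum (a *valley*). We assume no mirror symmetry of $a$ and no symmetry of $R$.

Let $W\subset\mathbb R^4$ be the set of states that converge to the equilibrium at the origin. Put $\Sigma=W\setminus\operatorname{int}W$ and $D=\dim_H\Sigma$. If $U\to\infty$ at infinity and its other critical points are nondegenerate minima, then every trajectory converges to an equilibrium, and $\Sigma$ is exactly the union of the basin boundaries. Define

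$$\mu_c=\sqrt{8\max a},\qquad \lambda=\sqrt{-a''(\text{ridge})},\qquad \omega=\tfrac12\sqrt{\mu_c^2-\mu^2}\quad(\mu\le\mu_c).$$

**Theorem 1.** *If $\mu>\mu_c$, then $W$ is a countable union of Lipschitz submanifolds of dimension at most $3$, and $D=3$. Below $\mu_c$,*

$$\liminf_{\mu\uparrow\mu_c}\frac{D-3}{\omega}\ \ge\ \frac{\ln(n-1)}{\pi\lambda}.\tag{2}$$

*In particular, $D>3$ on an interval of damping values ending at $\mu_c$.*

To see the mechanism, first let $R=0$. The force is then homogeneous of degree one, so $z=e^{\mu t/2}q$ obeys the conservative equation

$$\ddot z=-\nabla V,\qquad V=|z|^2b(\theta),\qquad b=a-\mu^2/8,\tag{3}$$

with constant energy $E=|\dot z|^2/2+V$. Every bounded orbit of Eq. (3), chaotic or not, gives a trajectory of Eq. (1) that converges to the origin.

For general $R$, put $v=\dot r/r+\mu/2$ and $w=\dot\theta$. Then

$$\begin{aligned}\dot r&=(v-\mu/2)r,&\dot v&=w^2-v^2-2b+O(r),\\ \dot\theta&=w,&\dot w&=-2vw-b'+O(r).\end{aligned}\tag{4}$$

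In these variables the equilibrium is replaced by the sphere $S^3$ of phase-space directions. The flow on this sphere, which we call the *limit flow*, is Eq. (3) modulo rescaling. Each valley carries a sink $S^+$ and a source $S^-$ of the limit flow, corresponding to outward and inward motion along it. The *trapped set* $K$ consists of the orbits that tend neither to a sink as $t\to\infty$ nor to a source as $t\to-\infty$.

The potential $V$ has hills precisely when $\mu<\mu_c$. Just below $\mu_c$, a trip up and down a ridge takes a time close to $\pi/\omega$, during which transverse displacements grow at a rate close to $\lambda$. The particle can then continue to any of the other $n-1$ ridges. Appendices A and B turn this picture into a proof.

## III. Roulette as a hyperbolic system

The roulette of Ref. [3] has potential $S_1=-r^2\cos3\theta+r^4/2$, for which $\mu_c=2\sqrt2$. That paper identifies this value as the critical damping for motion along a ridge. We allow arbitrary higher-order terms.

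**Theorem 2.** *Let $a=-\cos3\theta$ and $0<\mu<2\sqrt2$, and let $R$ be arbitrary.*

*(i) The set $K$ is uniformly hyperbolic. Its orbits correspond one-to-one, up to time shift, to the bi-infinite sequences of the three hills in which no hill follows itself.*

*(ii) We have $\Sigma=W$. Except at the origin and on three trajectories, $W$ is locally bi-Lipschitz equivalent to the product of a three-dimensional ball and a Cantor set.*

*(iii) Suppose that the trajectories leaving the origin along the three valleys converge to three asymptotically stable equilibria. Then every point of $W$ lies on the boundary of all three basins.*

The only critical points of $S_1$ are the origin and three minima, and the motion along each valley line is that of a damped double well. Part (iii) therefore applies, and the entire basin boundary of the roulette has the Wada property.

The proof first shows that trapped orbits stay near a ridge for a definite time between valley crossings (Appendix C). A Sturm comparison then gives an invariant cone field for all subcritical $\mu$ at once (Appendix D). Consequently $K$ undergoes no bifurcation, and its symbolic dynamics can be read off near $\mu_c$ (Appendix E). Appendix F transfers these facts to Eq. (1).

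## IV. Limiting dimension of slim fractals

Keep $a=-\cos3\theta$. Let $F$ be the map of the limit flow from one valley crossing to the next, taken modulo the symmetries of the triangle. Let $\Gamma$ be the corresponding section of $K$, and let $\Lambda_j(x)$ be the modulus of the unstable multiplier of $F^j$ at a fixed point $x$ of $F^j$. Define $d(\mu)$ as the unique root of Bowen's equation

$$\lim_{j\to\infty}\frac1j\ln\sum_{x\in\Gamma,\ F^jx=x}\Lambda_j(x)^{-d}=0.\tag{5}$$

**Theorem 3.** *The Cantor sets in Theorem 2(ii) have Hausdorff and box-counting dimension $d(\mu)$, and*

$$D=3+d(\mu)$$

*for every $R$. The function $d$ is continuous on $[0,2\sqrt2)$ and satisfies $0<d<1$ there. As $\mu\uparrow2\sqrt2$,*

$$d(\mu)=\frac{\ln2}{6\pi}\sqrt{8-\mu^2}+O(8-\mu^2).\tag{6}$$

Since $\lambda=3$ here, Eq. (6) shows that the constant in Eq. (2) cannot be improved in general.

Thus the thinning of this slim fractal stops at a non-integer dimension. The estimates $0.14$ and $0.17$ in Ref. [3] can be read as finite-resolution approximations to $d(0.2)$. The same limit holds for the roulette and for the open system with $R=0$.

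Because $d(0)<1$, the dimension also stays bounded away from $4$ as the friction vanishes. However long and complicated the preceding transient is, the limiting dimension is set only by the final approach to the origin.

## V. Discussion

We have shown that the true fractals in this class of undriven systems arise from permanent chaos in the *direction* of a state whose amplitude decays. For the roulette this yields the exact dimension, the Wada property, and a square-root onset. The onset differs from the inverse-logarithmic law found when the energy of a conservative scatterer drops below the tops of its hills [13].

The nonlinear leading term is essential. As in the fractal examples of Ref. [3], the force is Lipschitz at the origin but not differentiable there. A nondegenerate equilibrium of a smooth potential has a smooth stable manifold, so our results do not conflict with the codimension-one boundaries of Ref. [2].

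Three cases remain open. For a general profile $a$, we prove $D>3$ only on an interval below $\mu_c$. We make no claim at $\mu=\mu_c$ itself. We also do not treat position-dependent friction.

## Appendix A: Limit flow and the overdamped case

Put $p=\dot q+\mu q/2$, so that

$$\dot q=p-\tfrac\mu2q,\qquad \dot p=-\nabla V(q)-\tfrac\mu2p-\nabla(r^3R).$$

Write $(q,p)=\rho X$ with $X\in S^3$. The last term is $O(r^2)$ and has derivative $O(r)$, so the equations for $(\rho,X)$ are Lipschitz up to $\rho=0$. Off the circle $q=0$ they are the smooth equations (4). For the limit flow, put $G=w^2/2+b$ and $h=G+v^2/2=E/|z|^2$. Then

$$\dot G=-2vw^2,\qquad \dot h=-2vh,\qquad \tfrac{d}{dt}(z\cdot\dot z)=2E-4V.\tag{A1}$$

*Sinks and sources.* The equilibria have $w=b'=0$ and $v=\pm\sqrt{-2b}$. Their eigenvalues in Eq. (4) are $v-\mu/2$, $-2v$, and the roots of $\sigma^2+2v\sigma+b''=0$.

At $S^+$ we have $v>\mu/2$, and the physical energy $H=|\dot q|^2/2+U$ satisfies $H/r^2=-\frac\mu2(v-\frac\mu2)<0$. Since $H$ never increases, a state near $S^+$ with small $r>0$ is not in $W$.

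Let $\mu\le\mu_c$. If $v\ge0$ and $G=G_0<0$ at some time, then from that time on $\dot v\ge-v^2-2G_0$. Hence $v$ becomes bounded below by a positive constant, and Eq. (A1) shows that the orbit converges to the sink of its valley. By time reversal, an orbit with $v\le0$ and $G<0$ comes from a source. So $G\ge0$ on the compact invariant set $K$.

*Limit sets.* Let $\Omega\subset S^3$ be the forward limit set of a nonzero trajectory in $W$. It is invariant and contains no sink. For small $\rho$, a small ball around a source cannot be entered from outside. Thus either $\Omega$ is a single source or $\Omega\subset K$. Each source has a one-dimensional stable manifold in Eq. (4), which accounts for exactly one trajectory.

*Proof of Theorem 1 for $\mu>\mu_c$.* Now $b<0$ everywhere, so near the origin

$$\tfrac{d}{dt}\big(e^{\mu t}q\cdot p\big)=e^{\mu t}\big(|p|^2-2V+O(r^3)\big)>0.$$

Hence $q\cdot p$ eventually has a fixed sign. By the same identity, limit orbits that meet $q\cdot p=0$ cross it. Therefore $\Omega$ is a compact subset of $\{v>0\}$ or of $\{v<0\}$.

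The function $G$ is strictly monotone on nonstationary orbits in $\Omega$. Indeed, $w\equiv0$ gives $\dot v=-v^2-2b$ with $b$ constant, and the bounded complete solutions of one sign are constant. A limit set is internally chain transitive. On such a set, a strict Lyapunov function with finitely many critical values is constant [14, Prop. 6.4]. So $\Omega$ is a single equilibrium.

All equilibria are now hyperbolic, and their stable manifolds have dimension at most $3$. The ridge equilibria with $v>0$ have three-dimensional stable manifolds that extend into $r>0$. The flow is locally bi-Lipschitz, so the claim follows. ∎

## Appendix B: Derivation of the lower bound

Call the limit flow at $\mu=\mu_c$ the *critical flow*. In this appendix $G$ and $h$ are defined with the critical function $b=a-\max a\le0$. Label the ridges $\theta_k$, $k\in\mathbb Z$, in increasing order, and put

$$Q_k=\{v>0,\ G<0,\ \theta_k<\theta<\theta_{k+1}\}.$$

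These sets are forward invariant under the critical flow and lie in the basins of the sinks. We fix a small $\varepsilon$, then take $\omega$ small, and finally take $\rho$ small.

*Step 1: blocks.* With $\phi=\theta-\theta_k$ and $\alpha_\pm=\lambda\phi\pm w$, define

$$B_k=\{|v|\le\varepsilon,\ |\alpha_\pm|\le\varepsilon/2\}.$$

In $B_k$,

$$\begin{aligned}\dot\alpha_\pm&=\pm\lambda\alpha_\pm+O(\varepsilon|\alpha|)+O(r),\\ \dot v&=\big(\tfrac12+O(\varepsilon)\big)|\alpha|^2-v^2-\omega^2+O(r).\end{aligned}\tag{B1}$$

The flow points strictly outward on the two *sides* $\alpha_+=\pm\varepsilon/2$ and on the *bottom* $v=-\varepsilon$. It points strictly inward on the other faces. Exit times and exit points are therefore continuous.

During a stay of length $\tau$ with $r=0$, Eq. (B1) gives $|\alpha|\le C(e^{-\lambda t/2}+e^{-\lambda(\tau-t)/2})$. Outside two end intervals of length $O(\ln\omega^{-1})$ we then have $\dot v\le-v^2-\omega^2+\omega^3$. Thus

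$$\tau\le(1+o(1))\,\pi/\omega.\tag{B2}$$

By compactness this bound persists for small $\rho$.

*Step 2: the sides lead to the adjacent sinks.* Start the critical flow at $\alpha_+=\varepsilon/2$. Then $\alpha_+$ grows exponentially and exceeds $|\alpha_-|$. It reaches $\varepsilon^{1/3}$ in time $O(\ln\varepsilon^{-1})$. Meanwhile $\dot v+v^2\asymp\alpha_+^2$, so $v$ reaches a positive value of order $\varepsilon^{2/3}$. By Eq. (A1), $h$ remains $O(\varepsilon^2)$. Hence $G=h-v^2/2<0$, and the orbit is in $Q_k$.

The other side leads to $Q_{k-1}$ in the same way. By compactness and Appendix A, states on the sides are not in $W$ when $\omega$ and $\rho>0$ are small.

*Step 3: the image of the bottom.* On the bottom, $h\ge\varepsilon^2/4$. Since $V\le0$, Eq. (A1) shows that under the critical flow $v$ becomes and stays positive, $|z|\to\infty$, and $h\to0$, uniformly over the bottom.

For a large time $T_0$, the image of the bottom therefore lies in

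$$\{v>0\}\cap\bigcup_l\big(Q_l\cup\operatorname{int}B_l\big).\tag{B3}$$

To see this, suppose $G\ge0$ at a late time. Then $G\ge0$, and so $v^2\le2h$, throughout the preceding unit of time. Any limit of such orbit pieces has $v\equiv0$, hence $w^2-2b\equiv0$, and so it is the center of a block. We also take $T_0$ so large that the two edges $\alpha_+=\pm\varepsilon/2$ of the bottom are mapped close to the sinks.

*Step 4: winding.* The bottom is simply connected, so the angle $\theta$ at time $T_0$ has a continuous real lift on it. Choose the lift so that the edge $\alpha_+=-\varepsilon/2$ goes into $Q_{k-1}$. We claim that the other edge goes into $Q_{k-n}$.

It suffices to follow the diagonal $\phi=0$, $|w|\le\varepsilon/2$. If $w\ne0$ initially, then $G>0$, and $G$ does not decrease while $v\le0$. Since $b\le0$, $w$ keeps its sign until closest approach. The orbit cannot hit $z=0$, because there $w\to0$ and $G\to b\le0$.

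The orbit with $w=0$ passes through $z=0$, and its neighbors pass on opposite sides. Thus the angle accumulated along orbits jumps by $+2\pi$ at $w=0$ and is continuous elsewhere. By Step 2 it ends in $Q_k$ for $w=\varepsilon/2$. Removing the jump proves the claim.

*Step 5: branching.* Call a path of states in $B_k\cap\{v\ge0\}$ *spanning* if its endpoints exit through opposite sides. The exit points of a spanning path contain a subpath that crosses the bottom from edge to edge. Flow this subpath for time $T_0$, and call the whole operation a *cycle*.

For small $\omega$ and $\rho$, the resulting path lies in a fixed compact subset $Y$ of the open set (B3) and has the winding found in Step 4. The set $Y\setminus\bigcup_l\operatorname{int}B_l$ splits into compact sets $Y_l\subset Q_l$, and $B_l$ meets only $Y_{l-1}$ and $Y_l$. So for each $l=k-1,\dots,k-n+1$ there is a subpath in $B_l$ that joins $Y_l$ to $Y_{l-1}$.

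These $n-1$ subpaths are again spanning. A critical orbit starting in $Y_l\cap B_l$ stays in $Q_l$, where $v>0$ and $\alpha_+>-O(\varepsilon^2)$ inside the block. It therefore exits at $\alpha_+=\varepsilon/2$. The argument for $Y_{l-1}$ is the same with signs reversed, and compactness extends both to small $\omega$ and $\rho$.

Since $\dot v\ge-v^2-4\omega^2$, going from $v\ge0$ to the bottom takes a time that diverges as $\omega\to0$. During this time $r$ decays at a rate of at least $\mu/2-\varepsilon$. Each cycle thus at least halves $\rho$, and the construction can be repeated indefinitely.

*Step 6: dimension.* Start with a segment across $B_k$ in the $\alpha_+$ direction, with $v>0$ and small $r>0$. After $j$ cycles it contains $(n-1)^j$ disjoint closed intervals, nested as $j$ increases. Every nested intersection lies in $W$. Its left endpoint is a limit of interval endpoints, which are not in $W$ by Step 2. Hence that left endpoint belongs to $\Sigma$.

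In the coordinates $(r/\varepsilon,v,\alpha_+,\alpha_-)$, the Jacobian of the vector field in a block is $\operatorname{diag}(-\mu/2,0,\lambda,-\lambda)+O(\varepsilon)$. By Eq. (B2), a cycle multiplies path lengths by at most

$$\bar\Lambda=C_\varepsilon\exp\!\big[(\lambda+C\varepsilon)(1+o(1))\pi/\omega\big].$$

Sibling intervals are sent to different blocks. Distinct intervals of level $j$ are therefore at least $C_\varepsilon^{-1}\bar\Lambda^{-j}$ apart.

Give each interval of level $j$ the mass $(n-1)^{-j}$. The mass distribution principle shows that $\Sigma$ meets the segment in a set of positive $\delta$-dimensional Hausdorff measure, where $\delta=\ln(n-1)/\ln\bar\Lambda$. This holds for an open three-parameter family of parallel segments, so $D\ge3+\delta$ by the slicing inequality [15, Thm. 7.7]. Letting $\omega\to0$ and then $\varepsilon\to0$ gives Eq. (2). ∎

## Appendix C: Bounds on trapped orbits

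In Appendices C–E we study Eq. (3) with $a=-\cos3\theta$. We write $r=|z|$ and $c=\mu^2/8\in[0,1]$, so that $\omega^2=2-2c$. Put

$$g(\psi)=9\cos\psi-4\cos^3\psi-3/\cos\psi .$$

This function decreases with $|\psi|$ from $g(0)=2$. It is still positive at $\tan\psi=s_*:=6/5$, where $g\cos\psi=62/3721$.

*Escape criterion.* Measure $\theta$ from a valley, and put $\xi=r\cos\theta$ and $s=\tan\theta$. For $\xi>0$, Eq. (3) gives

$$\ddot\xi=(g(\theta)+2c)\xi,\qquad \tfrac{d}{dt}(\xi^2\dot s)=-\xi^2\Phi'(s),\qquad \Phi=(11-s^2)\sqrt{1+s^2}-11.$$

Here $\Phi'=3s(3-s^2)/\sqrt{1+s^2}$, and $\Phi_*:=\Phi(s_*)>3.93$. The function $\Phi$ is concave in $s^2$, and its tangent line at $s^2=1/2$ gives

$$\Phi\le0.33+3.07s^2.\tag{C1}$$

Suppose that $|s|<s_*$, $\dot\xi\ge0$, and $\dot s^2/2+\Phi<\Phi_*$. Then $\xi$ grows exponentially, and $s$ is a damped oscillator confined to $|s|<s_*$. The orbit converges to the sink. If instead $\dot\xi\le0$, the same holds in backward time. Hence, on $K$,

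$$\dot s^2/2+\Phi(s)\ge\Phi_*\quad\text{whenever }|s|<s_*.\tag{C2}$$

At a passage through $z=0$ we have $\dot s\to0$, and either the incoming or the outgoing ray is within $\pi/6$ of a valley. This contradicts Eq. (C2), so trapped orbits avoid $z=0$. The set $\{(c,X):X\in K\}$ is compact, so $v$ and $w$ are bounded on $K$, uniformly for $c\in[0,1]$.

*Valley crossings.* By Eqs. (C1) and (C2), the time between a valley crossing and the adjacent passage through $|\theta|=\pi/4$ is at most

$$\int_0^1\frac{ds}{\sqrt{2(3.6-3.07s^2)}}=\frac{\arcsin\sqrt{3.07/3.6}}{\sqrt{6.14}}<0.48.\tag{C3}$$

We next show that every crossing on $K$ satisfies

$$\sqrt3\,|w|-|v|\ge\sqrt{6\Phi_*}>4.8.\tag{C4}$$

By time reversal, reflection, and scaling, assume $v\ge0$, $w>0$, and $\xi=1$ at the crossing. Put $\ell=v/w$. By Eq. (C2), $s$ increases to $s_*$. Along the way $\dot\xi\ge v$ and $\xi^2\dot s\le w$, so $1/\xi\le1-\ell s$. Integrating $\frac{d}{ds}\frac12(\xi^2\dot s)^2=-\xi^4\Phi'$ and applying Jensen's inequality gives

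$$\frac{w^2}2\ge\int_0^{s_*}\frac{\Phi'\,ds}{(1-\ell s)^4}\ge\frac{\Phi_*}{(1-\ell\bar s)^4},\qquad \bar s=s_*-\frac1{\Phi_*}\int_0^{s_*}\Phi\,ds.$$

Equation (C1) gives $\bar s>0.64>1/\sqrt3$. Thus $w(1-\ell/\sqrt3)\ge\sqrt{2\Phi_*}$, which is Eq. (C4).

*Sectors.* In the sector between two valleys, let $\phi\in[-\pi/3,\pi/3]$ be the angle from the ridge. Put $x=r\cos\phi$, $y=r\sin\phi$, and $L=r^2\dot\phi$. Then

$$\ddot x=-(g(\phi)-2c)x,\qquad \ddot y=ky,\qquad \dot L=3r^2\sin3\phi,\tag{C5}$$

where $k=4\cos^3\phi+3\cos\phi+2c\in[2,9]$ and $g-2c\le\omega^2$.

Let $c<1$. Then $h>0$ on $K$. Otherwise $G\ge0$ would force $v\equiv h\equiv0$ on an orbit, and hence $w=b=b'=0$, which is impossible. By compactness, $r=\sqrt{E/h}$ is bounded along trapped orbits.

No trapped orbit stays in one closed sector for all time. If it did, Eq. (C5) would force $y\equiv0$, and $x$ would reach zero. By compactness, trapped orbits cross valleys at bounded time intervals.

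*Segments.* A *segment* is an orbit piece $0\le t\le T$ between consecutive valley crossings that avoids $z=0$. Equation (C5) leaves two types. A *reflected* segment has one turning point of $\phi$ and returns to its valley without meeting the ridge. A *transmitted* segment has monotone $\phi$, and the ridge cuts it into two halves.

Call a segment *long* if it enters $|\phi|<\pi/12$ and, when transmitted, has a half that spends time at least $0.4$ in $|\phi|\le\pi/12$.

All trapped segments are long. For reflected segments this follows from Eq. (C2) at the turning point. For the others, put $P=\dot x/x$. Equation (C4) gives $P(0)>4.8$ and $P(T)<-4.8$, while $\dot P\ge-\omega^2-P^2$. Every trapped segment thus has

$$T\ge\frac2\omega\arctan\frac{4.8}{\omega}\ge\sqrt2\arctan\frac{4.8}{\sqrt2}>1.8.\tag{C6}$$

One half lasts more than $0.9$. By Eq. (C3), it spends more than $0.42$ in $|\phi|\le\pi/12$.

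## Appendix D: Uniform hyperbolicity

Linearizing the limit flow gives $\frac{d}{dt}(\delta v-2w\,\delta\theta)=-2v(\delta v-2w\,\delta\theta)$. The planes $\delta v=2w\,\delta\theta$ are therefore invariant, and they are transverse to the flow where $h\neq0$. On them, $u=\delta\theta$ obeys

$$\tfrac{d}{dt}(r^2\dot u)+r^2(4w^2-9\cos3\phi)\,u=0.\tag{D1}$$

At a valley crossing, orient $\theta$ so that $w>0$, and use the local coordinates $v$ and $\beta=w-h/w$. Projecting along the flow onto the section gives

$$\delta v=2hu/w,\qquad \delta\beta=h\dot u/w^2.\tag{D2}$$

For $h>0$, the cone $\delta v\,\delta\beta\le0$ is thus the cone $u\dot u\le0$.

**Lemma.** *On a long segment, a nonzero solution of Eq. (D1) with $u(0)\dot u(0)\le0$ has exactly one zero, and $u(T)\dot u(T)<0$.*

*Proof.* Put $f=\sin3\phi$ and $N=r^2(\dot uf-u\dot f)$. Equations (C5) and (D1) give

$$\dot N=5r^2w^2fu.\tag{D3}$$

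On a monotone piece, reflected so that $\phi\ge0$, let a prime denote $d/d\phi$. Put $M=-N/L=3u\cos3\phi-u'\sin3\phi$. Since $LL'=3r^4\sin3\phi$,

$$u''+4u=3M/w^2,\qquad (|L|M)'=-5|L|fu,\qquad (u/f)'=-M/f^2.\tag{D4}$$

*(a) The solution with $u=1$ and $\dot u=0$ at a valley vanishes by the time $|\phi|$ reaches $\pi/12$.* Let $\vartheta=\pi/3-\phi\le\pi/4$. Initially $M=-3$. As long as $M\le0\le u$, Eq. (D4) gives $u\le\cos2\vartheta$. Since $|L|$ decreases from its valley value $|L_0|$,

$$|L|M\le|L_0|\Big(-3+5\int_0^{\pi/4}\sin3\vartheta\cos2\vartheta\,d\vartheta\Big)=-\sqrt2\,|L_0|.$$

So $M$ stays negative, and $u$ vanishes at some $\vartheta\le\pi/4$.

*(b) No nonzero solution has two zeros.* On a reflected segment we may take $f>0$ in the interior. If $u>0$ between two zeros, then $N\ge0$ at the first and $N\le0$ at the second. This contradicts Eq. (D3).

On a transmitted segment, Sturm's separation theorem reduces the claim to finding one solution that is positive except possibly at one endpoint. Let $\phi>0$ be the half that satisfies the time condition. Take $u=1$ and $u'=-2/\sqrt3$ at the ridge.

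On either half, $M=3$ at the ridge. If $M$ reaches zero while $u>0$, then Eq. (D4) shows that $M<0$ afterward and that $u/f$ increases. In that case $u$ stays positive up to and including the valley, where $M=-3u$. It remains to check positivity while $M\ge0$, when $u''+4u\ge0$.

On the other half, reflected to $\phi\ge0$, we get $u\ge\frac2{\sqrt3}\sin(2\phi+\frac\pi3)$. This is positive for $\phi<\pi/3$.

On the chosen half, we get $u\ge\frac2{\sqrt3}\sin(\frac\pi3-2\phi)\ge1/\sqrt3$ for $\phi\le\pi/12$. Put $\chi=2\pi/3-2\phi$ and

$$J=u'\sin\chi+2u\cos\chi=\sin^2\!\chi\,(u/\sin\chi)'.$$

Then $J(0)=-2$ and $J'=3M\sin\chi/w^2$. While $J\le0$ and $\phi\le\pi/12$,

$$M\sin\chi\ge u\,(3\cos3\phi\sin\chi+2\sin3\phi\cos\chi)\ge\frac1{\sqrt3}\cdot\frac3{\sqrt2}.$$

The last step holds because the bracket has derivative $-5\sin3\phi\sin\chi\le0$ and equals $3/\sqrt2$ at $\pi/12$. By the Cauchy–Schwarz inequality, $\int_0^{\pi/12}w^{-2}d\phi\ge0.4^2\cdot12/\pi>0.61$.

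Since $3\sqrt{3/2}\times0.61>2$, $J$ becomes positive before $\phi=\pi/12$. It stays positive while $M\ge0$. Hence $u/\sin\chi$ increases, and $u=J/2>0$ at the valley. This proves (b).

*(c) Conclusion.* By (a) and Sturm comparison, a solution with $u(0)\dot u(0)\le0$ vanishes no later than the first time at which $|\phi|=\pi/12$. By (b), we may take it to be positive from then until $T$.

Let $\tilde u$ be the solution with $\tilde u(T)=1$ and $\dot{\tilde u}(T)=0$. By (a) in reversed time, it vanishes at a moment when $u>0$. The constant Wronskian $r^2(u\dot{\tilde u}-\dot u\tilde u)$ is positive there. Evaluating it at $T$ gives $\dot u(T)<0$. ∎

In the coordinates $(ru,-r\dot u)$, the Lemma says that $DF$ is, up to sign, a matrix $(m_{ij})$ with positive entries. Its determinant is $1$. It therefore multiplies the product of the coordinates of a positive vector by at least $1+2m_{12}m_{21}$.

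On the compact set $\Gamma$ the entries are bounded below. This gives uniform exponential expansion in the cone, and time reversal gives the same for $F^{-1}$ in the complementary cone. By the cone criterion [12,16], $\Gamma$ is uniformly hyperbolic for every $c\in[0,1)$. It is also locally maximal: an orbit that stays near $\Gamma$ has $h$ bounded away from zero at its crossings, whereas $h=0$ at the sinks and sources.

## Appendix E: Symbolic dynamics and expansion near the threshold

A locally maximal hyperbolic set persists under $C^1$-small perturbations, with a conjugacy close to the identity [16]. Since $\Gamma$ is upper semicontinuous in $c$, its symbolic dynamics is the same for all $c\in[0,1)$. We may therefore take $c$ close to $1$.

Normalize $E=1$. On $K$, $r$ is bounded below. At crossings, $r^{-2}=h\ge\Phi_*-2$. The maximum principle for $\ddot y=ky$ then gives, uniformly on trapped segments,

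$$|y|+|\dot y|+|\phi|+|w|\le C\big(e^{-t}+e^{-(T-t)}\big).\tag{E1}$$

*Step 1: $\Gamma$ shrinks to a point.* By Eqs. (C6) and (E1), any limit point of $\Gamma$ as $c\to1$ lies on a *connection*. By this we mean an orbit with $c=E=1$ that crosses one valley and has $y\to0$ in both time directions.

On each half of a connection, oriented away from the valley, $y>0>\dot y$. Also $\dot x>0$ and $\ddot x\ge0$, by Eqs. (C4) and (C5). Hence $x\dot y-y\dot x<0<\dot x\ddot y-\dot y\ddot x$. The connection is therefore a polar graph $r(\theta)$, $|\theta|<\pi/3$, that bends away from the origin. At both ends $\dot x\to\sqrt2$ and $\dot y/y\to-3$, so $r\sim\frac{\sqrt2}3\ln(1/\phi)$.

Suppose there were two distinct connections $z_1,z_2$. The ratio $r_1/r_2$ tends to $1$ at both ends, so after relabeling it attains a maximum $\sigma>1$. The orbit $z_1/\sigma$ has energy $\sigma^{-2}$ and touches $z_2$ from the side of the origin. At the contact point it feels the same force at a lower speed, so it bends away from the origin more strongly than $z_2$ does. This is a contradiction.

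Thus the connection is unique. For $c$ near $1$, $\Gamma$ lies in a small square $\mathcal N$ in the coordinates $(v,\beta)$, centered at its crossing point. By continuity, every orbit from $\mathcal N$ has $h>0$ and spends time at least $0.4$ in $0<\phi<\pi/12$ before it meets the ridge or leaves the sector. All segments starting in $\mathcal N$ are therefore long.

*Step 2: an itinerary determines at most one orbit.* Take a regular curve in $\mathcal N$ whose tangent lies in the cone. Each of its orbits next reaches either a valley or $z=0$, because it approaches either $K$ or a sink, and orbits oscillate about the valley near a sink.

On an arc where $F$ is defined, the segment type is constant. By the Lemma and Eq. (D2), $v\circ F$ is strictly monotone on the arc, in a direction fixed by the type.

If an orbit reaches $z=0$, it does so along a ray with $|\phi|<\pi/6$. Otherwise the reversed escape criterion would have kept it out of $|\phi|<\pi/12$. Neighboring orbits then cross a valley with $r\to0$ and with $\dot r$ negative and bounded away from zero. So $v\circ F\to-\infty$ at such a point.

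Consequently, two points of the curve with the same type have no such point between them. If they had, $v\circ F$ would decrease on the first arc between them and increase on the last.

Now suppose two distinct points of $\Gamma$ have the same bi-infinite sequence of types. After reversing time ($v\to-v$) if necessary, the straight segment joining them is tangent to the cone. By the above, $F$ is defined on all of it. Its image is monotone in both coordinates and has its endpoints in $\mathcal N$, so it lies in $\mathcal N$.

By induction, all forward images lie in $\mathcal N$ and have bounded length. But every orbit on the segment then approaches $\Gamma$, where vectors in the cone grow exponentially. By Fatou's lemma the lengths are unbounded, a contradiction.

*Step 3: every itinerary occurs.* Appendix B with $\rho=0$ gives orbits that visit the three blocks in any order without immediate repetition, with travel time $T_0$ between blocks. These orbits approach $K$, where crossings are more than $T_0$ apart by Eq. (C6). Eventually they cross exactly one valley between consecutive blocks. Choosing an order in which each admissible word occurs infinitely often, we obtain every admissible sequence in $K$ by compactness.

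Hence $F|_\Gamma$ is conjugate to the full shift on the two segment types. This proves Theorem 2(i).

*Step 4: expansion.* By Eq. (D1), $\eta=ru$ satisfies

$$\ddot\eta=(7\cos3\phi+2c-3w^2)\,\eta.$$

By Eq. (E1), the coefficient equals $\kappa^2+O(e^{-t}+e^{-(T-t)})$, where $\kappa^2=9-\omega^2$.

On the connection, a solution starting in the cone has a zero by part (a) of the Lemma. Take it to be positive afterward. Then $N$ is positive and increasing by Eq. (D3). Since $\frac{d}{dt}(u/f)=N/(rf)^2$ and $rf\asymp y$ at late times, $\eta\to\infty$.

By compactness there is a fixed large $t_1$ such that, for all trapped segments with $c$ near $1$ and all vectors in the cone, $\dot\eta/\eta$ at time $t_1$ lies in a compact subset of $(0,\infty)$. On $[t_1,T-t_1]$, the quantity $\nu=\dot\eta/\eta$ stays positive and obeys

$$\dot\nu=-(\nu+\kappa)(\nu-\kappa)+O(e^{-t}+e^{-(T-t)}).$$

Hence $\int|\nu-\kappa|\,dt=O(1)$. The one-step unstable expansion $\Lambda$ therefore satisfies $\ln\Lambda=\kappa T+O(1)$.

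On the same interval, $\dot x^2+\omega^2x^2=2+O(y^2+\dot y^2)\ge1$ and $x(\ddot x+\omega^2x)=O(y^2)$. So the phase $\arg(\dot x+i\omega x)$ advances at the rate $\omega(1+O(y^2))$. It runs from $O(\omega)$ to $\pi-O(\omega)$, which gives $T=\pi/\omega+O(1)$. Uniformly on $\Gamma$, we conclude that

$$\ln\Lambda=3\pi/\omega+O(1).\tag{E2}$$

## Appendix F: Dimension and Wada property

*The root of Bowen's equation.* We use two results on a basic set of a $C^2$ surface diffeomorphism. First, its unstable slices have Hausdorff and box-counting dimension equal to the root of Eq. (5), and this root varies continuously with the map [17,18]. Second, the root equals $1$ only if the set is an attractor [19, Thm. 4.11].

The Cantor set $\Gamma$ contains no unstable curve, so it is not an attractor and $d<1$. Its entropy is $\ln2$, so $d>0$. Near the threshold,

$$\frac{\ln2}{\max\ln\Lambda}\le d\le\frac{\ln2}{\min\ln\Lambda}.$$

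Together with Eq. (E2), this proves Eq. (6).

*The full system.* Let $r=|q|$ again, and extend Eq. (4) smoothly to small negative $r$. Consider its return map to the three valleys, in the coordinates $(r,v,w)$ and without symmetry reduction. The invariant plane $r=0$ contains the unreduced horseshoe $\tilde\Gamma$, which is mixing by Theorem 2(i).

Along $K$, radial displacements are multiplied by $e^{-\mu t/2}|z(t)|/|z(0)|$, so they contract uniformly. The derivative is block triangular. Hence $\tilde\Gamma$ is a locally maximal hyperbolic set of the three-dimensional map. Its unstable curves lie in $r=0$, and its two-dimensional stable leaves are transverse to that plane.

By Appendix A, $W$ consists of the origin, three trajectories tending to the sources, and the trajectories that land on these leaves. Near $\tilde\Gamma$, no other point of the section belongs to $W$. Indeed, such a point leaves a neighborhood of $\tilde\Gamma$ close to a compact subset of $W^u(\tilde\Gamma)\setminus\tilde\Gamma$. By the definition of $K$, that subset lies in the basins of the sinks.

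The leaves have codimension one, so holonomy along them is bi-Lipschitz. To see this, join two nearby leaves by two short curves in the unstable cone, and iterate until their lengths reach a fixed small size. The final lengths are comparable, and by bounded distortion so are the expansion factors. Hence the initial lengths are comparable.

The union of the local leaves is thus bi-Lipschitz equivalent to a disk times an unstable slice of $\tilde\Gamma$. Adding the flow direction and pulling back by the flow gives the product structure in Theorem 2(ii), and $\dim_HW=3+d<4$. In particular $W$ has empty interior, so $\Sigma=W$. This completes the proof of Theorem 3.

*Wada property.* Under the hypothesis of Theorem 2(iii), all states with $r>0$ near a sink follow its one-dimensional unstable manifold into the corresponding basin. It suffices to show that every neighborhood of a point of $W$ contains trajectories that come arbitrarily close to each of the three sinks.

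The set $W^u(\tilde\Gamma)$ meets the basin of some sink, and by rotational symmetry it meets all three. By mixing and the inclination lemma, the forward images of a curve transverse to a stable leaf accumulate on all of $W^u(\tilde\Gamma)$. This settles the points on the leaves.

For a trajectory tending to a source, the inclination lemma reduces the claim to showing that limit orbits from that source reach all three sinks. The radial orbit in its valley reaches the sink of the same valley. By the escape criterion, the orbits arriving at $z=0$ from $\theta=\pm\pi/6$ also come from that source. They leave within $\pi/6$ of the other two valleys and converge to their sinks.

Finally, the origin is a limit point of each of the three outgoing trajectories. ∎
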